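\documentclass[english]{llncs}
\usepackage{amsmath,amssymb,babel}

\def\FD{Fr\'{e}chet distance}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}

\begin{document}

\title{Approximating the Fr\'{e}chet Distance Between Folded Polygons with Two Detours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof that the \FD\ between two folded polygons can be approximated within a constant factor in polynomial time. This theorem is due to Cook, Driemel, Har-Peled, Sherette and Wenk, who obtained the factor $9$. Their proof replaces crossing curves by their envelopes and then repairs a matching along each envelope, which takes a case analysis. We avoid the repairs by looking at only two points of an envelope at a time. Any two such points can be reached by two detours, and one lemma bounds the cost of a detour. The argument also lowers the factor to $5$, with the same running time.
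\end{abstract}

\section{Introduction}

The \emph{\FD} compares two shapes by deforming one onto the other while moving each point as little as possible. For curves it is usually pictured as the shortest leash that lets a person and a dog traverse one curve each, with neither turning back. For surfaces the walk is replaced by a homeomorphism.

Alt and Godau \cite{AG} gave a polynomial-time algorithm for polygonal curves. For piecewise linear surfaces the problem is decidable \cite{NX} but NP-hard \cite{Godau}, even for terrains and for polygons with holes \cite{BBS}. Buchin, Buchin and Wenk \cite{BBW} solved it in polynomial time for simple polygons, by sending the diagonals of one polygon to shortest paths in the other.

Cook et al.\ \cite{CDHSW} carried this approach over to \emph{folded polygons}, which are polyhedral disks without interior vertices. Their \emph{diagonal monotonicity test} asks for a matching of the boundaries and an image curve for every diagonal, all within distance $\eps$. The image curves may cross, so they need not come from a homeomorphism. The main result of \cite{CDHSW} (Theorems 5 and 6 there) is that passing the test still bounds the \FD\ by $9\eps$, which gives a $9$-approximation algorithm.\footnote{Our comparisons and statement numbers refer to the arXiv text, which contains the only proof we know. We have not examined the text of the journal version \cite{CDSW}.} The proof pushes each image curve up to an envelope of the others. The matching with the diagonal can jump backwards wherever the envelope switches curves. Each jump is repaired, and a case analysis (Appendix D there) is needed to show that different repairs are compatible.

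Our contribution is to remove this analysis. Whether a line segment can be matched to a sequence of points is decided by the \emph{pairs} of points. It is therefore enough to find a good curve through any two points of the envelope. We get one by making two detours from the original image curve. Each adds $2\eps$, for a total of $5\eps$, however often the envelope switches.

The edge sequences, the envelopes and the $3\eps$ bound for a first detour come from \cite{CDHSW}. The criterion by pairs is also known. It underlies the critical values of \cite{AG} and the backward pairs of \cite{BMO}, and Cook et al.\ use it for axis-parallel folds. Our evaluation of the test follows the dynamic program of \cite{BBW}. What is new is to state the detour bound so that it can be applied twice, and to combine it with the criterion by pairs. We prove everything we use, except for the algorithm of \cite{AG} for curves.

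In Section \ref{sec:prelim} we restate the test in terms of finitely many points. In Section \ref{sec:approx} we untangle the image curves. The appendices build the homeomorphism from untangled curves and bound the running time.

\section{Preliminaries}\label{sec:prelim}

A \emph{folded polygon} is an oriented disk formed from planar convex polygons in $\mathbb{R}^D$, its \emph{faces}, glued along sides so that the dual graph is a tree and every vertex is on the boundary. It may intersect itself. We treat its points as points of the abstract disk, and $\|x-y\|$ is the Euclidean distance between their positions in $\mathbb{R}^D$. For folded polygons $P$ and $Q$,
\[
\delta_F(P,Q)=\inf_{\sigma}\ \max_{x\in P}\ \|x-\sigma(x)\|,
\]
where $\sigma:P\to Q$ runs over the orientation-preserving homeomorphisms.

A side shared by two faces is called a \emph{diagonal} in $P$ and an \emph{edge} in $Q$. The remaining sides are \emph{boundary segments}. A \emph{segment of $P$} or \emph{of $Q$} is a side of either kind. Let $P$ have $m$ vertices and $k$ diagonals, and let $Q$ have $n$ vertices. We write $T(N)$ for the cost of an $N\times N$ matrix product. Time bounds are for a real RAM and fixed $D$, with $k$ read as $1$ if $k=0$.

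Two curves are \emph{$\eps$-matched} if they can be traversed together, continuously and without turning back, at distance at most $\eps$. For polygonal curves this says that their \FD\ is at most $\eps$ \cite{AG}. By convexity of the norm, two line segments whose corresponding endpoints are within $\eps$ are $\eps$-matched by linear \emph{interpolation}.

\subsection{Edge Sequences}

Let $s$ be a directed line segment, ordered by $\le$, and let each of $X_1,\dots,X_r$ be a point or a line segment. We say that $s$ \emph{visits $X_1,\dots,X_r$ within $\eps$} if there are $x_1\le\dots\le x_r$ on $s$ with $\dist(x_i,X_i)\le\eps$ for all $i$.

\begin{lemma}\label{lem:pairs}
If $s$ visits $X_i,X_j$ within $\eps$ for all $i\le j$, then it visits $X_1,\dots,X_r$ within $\eps$. One may take $x_j=\max_{i\le j}a_i$, where $a_i$ is the first point of $s$ within $\eps$ of $X_i$.
\end{lemma}

\begin{proof}
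The points of $s$ within $\eps$ of $X_i$ form an interval $[a_i,b_i]$. The hypothesis gives $a_i\le b_j$ for $i\le j$, so $x_j\in[a_j,b_j]$. \qed
\end{proof}

The \emph{edge sequence} from a face $G$ of $Q$ to a face $G'$ lists the edges on the path from $G$ to $G'$ in the dual tree.

\begin{lemma}\label{lem:sequence}
Let $y\in G$ and $y'\in G'$ be within $\eps$ of the start and the end of $s$, respectively. Some curve in $Q$ from $y$ to $y'$ is $\eps$-matched to $s$ if and only if $s$ visits the edge sequence $e_1,\dots,e_r$ from $G$ to $G'$ within $\eps$.
\end{lemma}

\begin{proof}
The edge $e_i$ separates $G$ and the earlier edges from $G'$. So every curve from $y$ to $y'$ meets $e_1,\dots,e_r$ in this order, and we take the points of $s$ matched to these meetings. Conversely, choose $y_i\in e_i$ within $\eps$ of $x_i$. Consecutive points of $y,y_1,\dots,y_r,y'$ share a convex face, so we can join them and interpolate. \qed
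\end{proof}

\subsection{Diagonal Monotonicity Test}

Let $p_0,\dots,p_m=p_0$ be the vertices of $P$ in counterclockwise order. Let $q:\mathbb{R}\to\partial Q$ run counterclockwise with period $n$, passing the vertices at the integers. A \emph{placement} is a sequence $t_0\le\dots\le t_m=t_0+n$. Following \cite{CDHSW}, $P$ and $Q$ \emph{pass the test for $\eps$} if for some placement
\begin{enumerate}
\item[(i)] each boundary segment $p_ip_{i+1}$ is $\eps$-matched to the arc $q[t_i,t_{i+1}]$, and
\item[(ii)] each diagonal $p_ip_j$ is $\eps$-matched to a curve in $Q$ from $q(t_i)$ to $q(t_j)$.
\end{enumerate}
In \cite{CDHSW} the curves in (ii) are polygonal and follow the edge sequence. The proof of Lemma \ref{lem:sequence} shows that this makes no difference. The following theorem is proved in Appendix \ref{app:time}.

\begin{theorem}\label{thm:time}
There is a least value $\eps^*$ for which $P$ and $Q$ pass the test. It can be found in $O(k\,T(mn)\log(mn))$ time.
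\end{theorem}

\subsection{Overlays and Untangleability}

We draw both subdivisions in one picture. Put the vertices of $P$ and $Q$ at $m+n$ distinct points of a circle, those of each surface in counterclockwise order, and let $\Omega$ be their convex hull. Draw the diagonals and edges as chords, and each boundary segment as the counterclockwise part of $\partial\Omega$ between its endpoints. We call this an \emph{overlay}. Each face $F$ of $P$ or $Q$ appears as a convex region $\hat F\subseteq\Omega$. The edges crossed by a diagonal form the edge sequence between the faces of $Q$ at its ends. The \emph{nodes} are the corners of $\Omega$ and the crossings of diagonals with edges.

A \emph{labeling} gives each node $v$ two labels $x_v\in P$ and $y_v\in Q$. If $v$ is a vertex of $P$, then $x_v$ is that vertex. Otherwise $x_v$ may be any point of the segment of $P$ that is drawn through $v$. The same rule applies to $y_v$ and $Q$. The \emph{cost} is $\max_v\|x_v-y_v\|$. A labeling is \emph{ordered} on a segment if the labels follow the order of its nodes, ties allowed. It is \emph{admissible} if it is ordered on all boundary segments and diagonals, and \emph{untangled} if it is also ordered on all edges.

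\begin{lemma}\label{lem:test}
$P$ and $Q$ pass the test for $\eps$ if and only if some overlay has an admissible labeling of cost at most $\eps$.
\end{lemma}

\begin{proof}
Given a placement satisfying (i) and (ii), arrange the vertices on the circle in the order in which the $t_i$ interleave with the integers, breaking ties consistently. Label $p_i$ with $q(t_i)$, and each vertex of $Q$ with a point matched to it in (i). Lemma \ref{lem:sequence} supplies the labels of the crossings. Conversely, the labels $y_v$ of the vertices of $P$ define a placement. Interpolating between consecutive labels gives (i) and (ii). \qed
\end{proof}

For an untangled labeling, interpolation yields a homeomorphism up to an arbitrarily small perturbation. The details are in Appendix \ref{app:homeo}.

\begin{lemma}\label{lem:homeo}
If an untangled labeling has cost at most $\rho$, then $\delta_F(P,Q)\le\rho$.
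\end{lemma}

\section{Constant Factor Approximation Algorithm}\label{sec:approx}

Fix an overlay with an admissible labeling of cost at most $\eps$. We will relabel the crossings so that the labeling becomes untangled.

Remove leaves from the dual tree of $P$ one at a time, and number the diagonals $d_1,\dots,d_k$ in the order in which they are cut. Then $d_i$ divides $\Omega$ into an \emph{upper} and a \emph{lower} part, with every later diagonal in the lower part. An edge crossed by $d_i$ thus has an upper and a lower end. When we work with $d_i$, \emph{above} means strictly closer to the upper end.

Let $d_i$ have the nodes $v_0,\dots,v_{s+1}$, where $v_1,\dots,v_s$ are its crossings with the edges $e_1,\dots,e_s$. A \emph{route} for $d_i$ is a polygonal curve $y_0y_1\cdots y_{s+1}$ in $Q$ with $y_0=y_{v_0}$, $y_{s+1}=y_{v_{s+1}}$ and $y_r\in e_r$ for $1\le r\le s$. It has \emph{cost at most $\rho$} if $d_i$ visits $y_0,\dots,y_{s+1}$ within $\rho$. The given labels form a route $Y_i$ of cost at most $\eps$.

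\begin{lemma}[Detour]\label{lem:detour}
Let $i<j$, and let $Y$ be a route for $d_i$ of cost at most $\rho$. Suppose that $Y_j$ is above $Y$ on an edge $e$ crossed by both diagonals. Then we can raise some points of $Y$ to those of $Y_j$, including the point on $e$, so that the new route has cost at most $\rho+2\eps$.
\end{lemma}

\begin{proof}
Write $Y=y_0\cdots y_{s+1}$, and let $x_0\le\dots\le x_{s+1}$ be points of $d_i$ with $\|x_r-y_r\|\le\rho$. Let $e_a,\dots,e_b$ be the maximal run of edges, containing $e$, which $d_j$ also crosses and on which $Y_j$ is above $Y$. Direct $d_j$ so that it crosses them in this order, and let $x'_r\in d_j$ and $y'_r\in e_r$ be the labels of these crossings. We raise $y_r$ to $y'_r$ for $a\le r\le b$.

We first show that the two routes meet in the face $G$ that follows $e_b$. Let $w$ be the node of $d_j$ after its crossing with $e_b$. Walk around $\hat G$, starting down $e_b$ from its upper end. The part of this walk below $d_i$ runs from $v_b$ to $v_{b+1}$, so $w$ comes after $e_b$ and no later than $v_{b+1}$. The corresponding walk around $G$ therefore meets
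\[
y'_b,\quad y_b,\quad y_w,\quad y_{b+1}
\]
in this order, ties allowed. Only the last two need checking, and only when $w$ and $v_{b+1}$ are on the same segment of $Q$. On a boundary segment the labeling is ordered. On the edge $e_{b+1}$ the walk goes upwards, and $y_w$ is not above $y_{b+1}$ because the run is maximal. Since $G$ is convex, the chords $y'_by_w$ and $y_by_{b+1}$ meet in a point $z^+$. Symmetrically, the routes meet in a point $z^-$ of the face that precedes $e_a$.

Interpolating along $Y$ gives points $c^-\in[x_{a-1},x_a]$ and $c^+\in[x_b,x_{b+1}]$ of $d_i$ with $\|c^\pm-z^\pm\|\le\rho$. Interpolating along $Y_j$ gives points $g^-\le x'_a$ and $g^+\ge x'_b$ of $d_j$ with $\|g^\pm-z^\pm\|\le\eps$. Hence the line segments $c^-c^+$ and $g^-g^+$ are $(\rho+\eps)$-matched. This matching takes $x'_a,\dots,x'_b$ to points $\tilde x_a\le\dots\le\tilde x_b$ in $[c^-,c^+]$, and
\[
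\|\tilde x_r-y'_r\|\le\|\tilde x_r-x'_r\|+\|x'_r-y'_r\|\le\rho+2\eps .
\]
Replacing $x_a,\dots,x_b$ by these points keeps the sequence on $d_i$ in order. \qed
\end{proof}

\begin{theorem}\label{thm:main}
If $P$ and $Q$ pass the test for $\eps$, then $\delta_F(P,Q)\le5\eps$.
\end{theorem}

\begin{proof}
Take the admissible labeling from Lemma \ref{lem:test}. For each edge $e$ crossed by $d_i$, consider the points on $e$ of the routes $Y_j$ such that $j\ge i$ and $d_j$ crosses $e$. Let $y^*_{i,e}$ be the highest of them with respect to $d_i$. These points form the \emph{envelope} of $d_i$, and they are the new labels in $Q$ of its crossings.

The new labels are ordered on every edge $e$. Indeed, if $d_i$ and $d_j$ cross $e$ and $i<j$, then $d_j$ crosses it below $d_i$. Also $y^*_{j,e}$ is one of the candidates for $y^*_{i,e}$, so it is not above $y^*_{i,e}$.

Now let $e$ and $e'$ be any two edges crossed by $d_i$. Start with the route $Y_i$, of cost at most $\eps$. At most one detour raises it to $y^*_{i,e}$, at cost at most $3\eps$. At most one more raises it to $y^*_{i,e'}$, at cost at most $5\eps$. The second detour keeps the point on $e$, since no $Y_j$ with $j>i$ is higher there. So $d_i$ visits every pair of points of its envelope within $5\eps$, and by Lemma \ref{lem:pairs} it visits all of them within $5\eps$.

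Use the visiting points on $d_i$ as the new labels in $P$ of its crossings, and keep the labels at the corners of $\Omega$. This labeling is untangled and has cost at most $5\eps$, so Lemma \ref{lem:homeo} applies. \qed
\end{proof}

A homeomorphism $\sigma$ that moves no point by more than $\eps$ passes the test for $\eps$: restrict it to the boundary and to the diagonals. Hence $\eps^*\le\delta_F(P,Q)\le5\eps^*$, and Theorem \ref{thm:time} gives the following.

\begin{theorem}
A $5$-approximation of the \FD\ between two folded polygons can be computed in $O(k\,T(mn)\log(mn))$ time.
\end{theorem}

\section{Future Work}

The proof of Theorem \ref{thm:main} works for distances measured in any norm, so Euclidean geometry may allow a constant below $5$. An example in \cite[Appendix B]{CDHSW} shows that the constant cannot be $1$. We do not know its best value, nor whether the exact distance can be computed in polynomial time.

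\appendix

\section{Proof of Lemma \ref{lem:homeo}}\label{app:homeo}

Fix $\eta>0$. Slide the labels slightly along their segments to remove all ties, including ties with endpoints, keeping the labeling untangled and its cost at most $\rho+\eta$.

The chords cut $\Omega$ into convex polygons whose corners are the nodes. Triangulate these without new vertices. Each triangle lies in the region of one face of $P$ and one face of $Q$. We can thus define maps $\varphi:\Omega\to P$ and $\psi:\Omega\to Q$ that are affine on each triangle, with $\varphi(v)=x_v$ and $\psi(v)=y_v$. By convexity, $\|\varphi(w)-\psi(w)\|\le\rho+\eta$ for all $w\in\Omega$. We show that $\varphi$, and symmetrically $\psi$, is a uniform limit of orientation-preserving homeomorphisms. Composing one approximation with the inverse of the other gives $\delta_F(P,Q)\le\rho+\eta$, and the lemma follows as $\eta\to0$.

Let $F$ be a face of $P$. All nodes in $\hat F$ are on its boundary. Their labels $x_1,\dots,x_r$ are distinct points of $\partial F$ in the same cyclic order, and they include the vertices of $F$. The only obstacle to injectivity is that some of them may be collinear. Put the origin in the interior of $F$, and for $\tau>0$ let $x'_i=x_i/(1+\tau\|x_i\|)$. If $\gamma$ is the gauge function of $F$, these points lie on the boundary of the strictly convex set $\{x:\gamma(x)+\tau\|x\|\le1\}$ in the plane of $F$. So they are the corners of a strictly convex polygon $F'$.

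Map $\hat F$ to $F'$ affinely on each triangle, sending the nodes to the $x'_i$. This is a homeomorphism, because the non-crossing chords that triangulate $\hat F$ also triangulate $F'$. Then map $F'$ homeomorphically to $F$ by sending each triangle $0x'_ix'_{i+1}$ affinely to $0x_ix_{i+1}$. The composition equals $\varphi$ on $\partial\hat F$ and is within $2\max_i\|x_i-x'_i\|$ of $\varphi$ on $\hat F$. The compositions for all faces therefore glue to an orientation-preserving homeomorphism $\Omega\to P$, which tends to $\varphi$ as $\tau\to0$. \qed

\section{Proof of Theorem \ref{thm:time}}\label{app:time}

We use one result of Alt and Godau \cite{AG}. Given $\eps$ and polygonal curves $f$ and $g$ with $a$ and $b$ segments, their free space propagation takes $O(ab)$ time. It finds, on each segment of $g$, the interval of points $z$ such that $f$ is $\eps$-matched to the prefix of $g$ ending at $z$.

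\subsubsection*{Critical Values}

For a fixed overlay, finding an admissible labeling of cost at most $\eps$ splits into independent problems. Each boundary segment must visit, within $\eps$, the vertices of the other surface that are drawn on it. Each diagonal must visit the edges it crosses. By Lemma \ref{lem:pairs}, the least feasible $\eps$ is one of the numbers
\[
\min_{x\le x'\text{ on }s}\ \max\{\dist(x,X),\dist(x',X')\},
\]
where $s$ is a boundary segment or a diagonal, and $X,X'$ are vertices or edges of the other surface. By Lemma \ref{lem:test}, $\eps^*$ exists and is one of these $O(m^2n+mn^2)$ numbers. Each takes constant time to compute, as the squared distances are quadratic on at most three pieces. We sort them and use binary search. Since $T(N)\ge N^2$, it remains to decide the test for a given $\eps$ in $O(k\,T(mn))$ time.

\subsubsection*{Deciding the Test}

For each boundary segment of $Q$ and each vertex of $P$, mark the first point of the segment within $\eps$ of the vertex, if there is one. Let $S$ be the sorted set of $t\in[0,2n]$ for which $q(t)$ is marked, so $|S|=O(mn)$. By the last part of Lemma \ref{lem:pairs}, the vertices of $P$ can always be given marked labels. So if the test is passed, it is passed by a placement in $S$. We use two kinds of Boolean matrices indexed by $S\times S$.

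For a boundary chain $p_i\cdots p_j$, the entry $R_{ij}[t,t']$ says that $t\le t'$ and the chain is $\eps$-matched to $q[t,t']$. One free space propagation fills a row in $O((j-i)n+|S|)$ time.

For a diagonal $d=p_ip_j$, the entry $C_d[t,t']$ says that (ii) holds for $d$ when $t_i=t$ and $t_j=t'$. To fill a row, traverse the dual tree of $Q$ from a face containing $q(t)$, carrying along the point of $d$ chosen in Lemma \ref{lem:pairs}. This finds all faces whose edge sequence is visited by $d$. By Lemma \ref{lem:sequence} only the endpoint distances remain to be checked, so a row takes $O(n+|S|)$ time.

View each diagonal $p_ip_j$, where $0\le i<j<m$, as the interval $[i,j]$, and add the interval $[0,m]$. Diagonals do not cross, so these intervals form a tree under inclusion. For such an interval $I=[i,j]$, let $M_I[t,t']$ say that there are $t=t_i\le\dots\le t_j=t'$, lying in $S$ at the endpoints of diagonals, that satisfy (i) and (ii) for all boundary segments and diagonals contained in $I$. The interval $I$ is a concatenation of its children and the boundary chains between them. Hence $M_I$ is the Boolean product of the matrices $M$ and $R$ of these parts, followed by an entrywise conjunction with $C_d$ if $I$ is a diagonal $d$. The test is passed exactly when $M_{[0,m]}[t,t+n]$ holds for some $t$.

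There are $O(k)$ factors altogether, and the chains have $m$ segments in total. The time is thus $O(mn|S|+k|S|^2+k\,T(|S|))=O(k\,T(mn))$. \qed

\end{document}
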